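\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ux}{\underline{x}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oc}{\overline{c}}

\title{Optimal Menus under Flexible Moral Hazard\\ and Adverse Selection: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of contracting with a privately informed agent who may choose any output distribution. The main theorem of \citet{liu} says that the contracts in an optimal menu can all be given full range exactly when their powers agree. We prove both directions from one inequality: the expected payment of an optimal menu is at most its highest power times its expected effort. The inequality is obtained by comparing the menu with a single contract that is cut off at the principal's favorite output. The proof takes about a page and needs neither of the theorem's two assumptions, ordered marginal costs and single-peaked profits. It extends to arbitrary type spaces with general effort functions.
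\end{abstract}

\section{Introduction}
This paper gives a short proof of the main theorem of \citet{liu} on contract design under moral hazard and adverse selection. A principal (she) offers a menu to an agent (he) who knows his own cost of effort and secretly picks the distribution of output. Each contract has a \textit{power}, the rate at which it rewards effort, and a \textit{range}, the set of outputs on which it pays. Liu's Theorem 2 states that an optimal menu stays feasible when all its ranges are extended to the whole output space if and only if its contracts have equal powers. A principal who screens through powers must therefore screen through ranges too.

Our proof rests on one comparison. Let $c(x)$ be the effort required for output $x$, and let $\kappa$ be the highest power in a given menu. Choose an output $z$ that maximizes $x-\kappa c(x)$, and pay every type $\kappa c(x)$ up to $z$ and nothing beyond. Each type then has a best response that differs from his old distribution only by moving mass to $z$. Hence the principal does at least as well as if she had bought the old distributions at the price $\kappa$ per unit of effort (Lemma \ref{lm}), and an optimal menu cannot pay more than this price on average.

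Both directions follow (Theorem \ref{main}). If the powers are equal, the bound leaves no room for constant payments, so the extended contracts coincide. If the ranges are full, every type could collect the price $\kappa$ by taking the steepest contract, and a type with a flatter contract would have to be paid strictly more.

The proof of the theorem is complete in Sections \ref{sec-imp} and \ref{sec-om} and invokes no result from the literature. We then show that the same bound orders the optimal powers (Proposition \ref{pp-order}), leads to Liu's criterion for a single full-range contract (Proposition \ref{pp-single}), and removes the restriction to affine effort functions from Liu's result on general type spaces (Proposition \ref{pp-general}).

\medskip
\noindent\textbf{Related Literature}: The model and the theorem are due to \citet{liu}, who adds private information to the flexible moral hazard framework of \citet{grs}. The original proof excludes the two strict orderings of the powers separately. One is handled by computing payment-minimizing menus, deriving a first-order condition for concavified output, and perturbing the menu under single-peakedness (Corollary 4 and Proposition 2 there). The other is handled by an inequality that uses the ordering of marginal costs (Lemma 6 there). Liu's second proof, for finitely many ordered types (Proposition 8 there), identifies the binding incentive constraints and then makes two perturbations. Our argument needs none of these steps, and we know of no other proof of the theorem.

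The closest argument is that of \citet{gm}. We owe to them the idea of keeping only the steepest contract, together with the observation that incentive compatibility makes this contract cheaper at the old actions. Their single-contract theorem assumes that the available distributions are multiplicatively separable. Liu adapts their idea to affine effort functions (Proposition 9 there), where the principal's margin on additional effort has a constant sign. For a general effort function the sign can change, and the steepest contract may induce effort that loses her money. Our contribution is the cutoff at $z$ and the transfer of mass to $z$, which remove this obstacle.

\medskip
Section \ref{sec-model} recalls the model. Section \ref{sec-imp} constructs the cutoff contract, and Section \ref{sec-om} proves the theorem. Sections \ref{sec-single} and \ref{sec-general} give further consequences, and Section \ref{sec-con} concludes.

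\section{Model}\label{sec-model}
Both parties are risk neutral. Output lies in a nondegenerate interval $X=[\ux,\ox]\subset\mathbb{R}_+$. The effort function $c$ is differentiable and strictly increasing on $X$, with $c(\ux)=0$ and $c(\ox)=\oc$. The \textit{aggregate effort} of a distribution $\nu\in\Delta(X)$ is $e(\nu):=\int c\,d\nu$.

The agent's type $t$ belongs to a finite set $T$ and has probability $p_t>0$. Liu's theorem concerns $T=\{0,1\}$. Type $t$ can choose any $\nu\in\Delta(X)$ at cost $K_t(e(\nu))$, where $K_t$ is strictly increasing, strictly convex and twice differentiable on $[0,\oc]$, with $K_t(0)=0$.

\medskip
\noindent\textbf{Design Elements:} A menu $(a,m,R,\mu)$ assigns to each type an effort $\alpha_t\in[0,\oc]$, a constant payment $m_t$, a measurable range $R_t\subseteq X$ and a recommended distribution $\mu_t$. The associated power, contract and expected payment are
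\[
\kappa_t:=K_t'(\alpha_t)\geq0,\qquad
s_t(x):=\mathbf{1}_{\{x\in R_t\}}\big[\kappa_tc(x)+m_t\big],\qquad
w_t:=\kappa_t\alpha_t+m_t.
\]

\noindent\textbf{Feasible Menu:} A menu is \textit{feasible} if, for all $t,j\in T$ and $\nu\in\Delta(X)$,
\begin{gather}
e(\mu_t)=\alpha_t\quad\text{and}\quad\supp(\mu_t)\subseteq R_t,\tag{MH}\label{MH}\\
m_t\geq0,\tag{LL}\label{LL}\\
w_t-K_t(\alpha_t)\geq\int s_j\,d\nu-K_t(e(\nu)).\tag{IC}\label{IC}
\end{gather}
For $j=t$, \eqref{IC} follows from \eqref{LL}, because $\alpha_t$ maximizes $\kappa_t\alpha-K_t(\alpha)$.\footnote{Liu writes \eqref{IC} using the concavification of $s_j\circ c^{-1}$. Its value at $\alpha$ is $\sup\{\int s_j\,d\nu:e(\nu)=\alpha\}$, so the two formulations agree.} Write $R_F$ for the profile in which every range is $X$. With these ranges, \eqref{IC} reads
\begin{equation}
w_t-K_t(\alpha_t)\geq\kappa_j\alpha+m_j-K_t(\alpha),\qquad\forall t,j\in T,\quad\forall\alpha\in[0,\oc].
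\label{full}
\end{equation}

\noindent\textbf{Principal's Problem:} A menu is \textit{optimal} if it is feasible and maximizes the expected profit $\sum_tp_t\big[\int x\,d\mu_t-w_t\big]$ among feasible menus.

\section{Implementation}\label{sec-imp}
The proof does not require knowing which distributions are implementable.\footnote{A short derivation of Liu's characterization of them is given separately in Appendix \ref{app-imp}.} It is enough that any profile of distributions can be replaced by an implementable one with the following guarantee.

\begin{lemma}\label{lm}
Let $(\mu_t)_{t\in T}$ be distributions with efforts $(\alpha_t)_{t\in T}$, and let $\kappa\geq K_t'(\alpha_t)$ for all $t$. Some feasible menu earns the principal at least $\int x\,d\mu_t-\kappa\alpha_t$ from each type $t$.
\end{lemma}

\begin{proof}
Let $z$ maximize $g(x):=x-\kappa c(x)$ on $X$, and offer every type the contract
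\[
s(x):=\mathbf{1}_{\{x\leq z\}}\,\kappa c(x).
\]
Let $\beta_t$ maximize $f_t(\alpha):=\kappa\alpha-K_t(\alpha)$ on $[0,c(z)]$. A distribution with effort $\alpha$ is paid at most $\kappa\min\{\alpha,c(z)\}$ in expectation. Since $K_t$ is increasing, type $t$ cannot obtain more than $f_t(\beta_t)$. Thus every distribution on $[\ux,z]$ with effort $\beta_t$ is a best response.

As $\kappa\geq K_t'(\alpha_t)$, the function $f_t$ is strictly increasing on $[0,\alpha_t]$, so $\beta_t\geq\min\{\alpha_t,c(z)\}$. Move to $z$ all the mass that $\mu_t$ puts above $z$. The resulting effort is at most $\min\{\alpha_t,c(z)\}$, so we can mix with the point mass $\delta_z$ to obtain a distribution $\nu_t$ on $[\ux,z]$ with effort exactly $\beta_t$. Both steps move mass to a maximizer of $g$. The profit from the best response $\nu_t$ is therefore
\[
\int g\,d\nu_t\geq\int g\,d\mu_t=\int x\,d\mu_t-\kappa\alpha_t.
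\]

To write this outcome as a menu, assign type $t$ the effort $\beta_t$, the constant payment $f_t'(\beta_t)\beta_t$, the range $\supp(\nu_t)$ and the distribution $\nu_t$. The constant is nonnegative by the optimality of $\beta_t$. The resulting contract agrees with $s$ on its range: either $0<\beta_t<c(z)$ and $K_t'(\beta_t)=\kappa$, or $\nu_t$ is a point mass at which both contracts pay $\kappa\beta_t$. So all the contracts lie weakly below $s$, and each type receives his best payoff under $s$. This gives \eqref{IC}.
\end{proof}

\section{Optimal Menus}\label{sec-om}
The following is Theorem 2 of \citet{liu}, for any finite number of types and without Assumptions \ref{as1} and \ref{as2} below, under which it was originally stated.

\begin{theorem}\label{main}
Let $(a,m,R,\mu)$ be an optimal menu. Then $(a,m,R_F,\mu)$ is feasible if and only if the power $K_t'(\alpha_t)$ is the same for all $t$.
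\end{theorem}

\begin{proof}
Put $\kappa:=\max_t\kappa_t$. The menu is at least as profitable as the one in Lemma \ref{lm}, so
\begin{equation}
\sum_tp_t\,(w_t-\kappa\alpha_t)\leq0.
\label{bound}
\end{equation}

\noindent\textit{Sufficiency:} If all powers equal $\kappa$, then \eqref{bound} says that $\sum_tp_tm_t\leq0$, so $m=0$ by \eqref{LL}. With full ranges every type is offered the same contract $\kappa c$, and \eqref{IC} holds.

\medskip
\noindent\textit{Necessity:} Suppose \eqref{full} holds. Choosing $j$ with $\kappa_j=\kappa$ and using $m_j\geq0$ gives
\begin{equation}
w_t-K_t(\alpha_t)\geq\kappa\alpha-K_t(\alpha),\qquad\forall t\in T,\quad\forall\alpha\in[0,\oc].
\label{steep}
\end{equation}
At $\alpha=\alpha_t$ this says $w_t\geq\kappa\alpha_t$, so \eqref{bound} forces $w_t=\kappa\alpha_t$ for every $t$. Now \eqref{steep} says that $\alpha_t$ maximizes $\kappa\alpha-K_t(\alpha)$, whose derivative at $\alpha_t$ is $\kappa-\kappa_t\geq0$. Hence $\kappa_t=\kappa$ unless $\alpha_t=\oc$.

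Suppose, then, that $\kappa_i<\kappa_j$ for some $i,j$. We must have $\alpha_i=\oc$, and so $m_i=(\kappa-\kappa_i)\oc$. The constraint \eqref{full} that keeps type $j$ away from contract $i$ becomes
\[
\kappa\alpha_j-K_j(\alpha_j)\geq\kappa\alpha-K_j(\alpha)+(\kappa-\kappa_i)(\oc-\alpha),\qquad\forall\alpha\in[0,\oc].
\]
Setting $\alpha=\alpha_j$ shows that $\alpha_j=\oc$. The two sides therefore agree at $\alpha=\oc$, where the right side has derivative $\kappa_i-\kappa_j<0$. A slightly smaller $\alpha$ violates the constraint, a contradiction.
\end{proof}

An ordering of the types is needed only to say which contract is steeper and which outputs are excluded.

\begin{assumption}\label{as1}
$T=\{0,1\}$, and $K_0'>K_1'$ on $(0,\oc]$.
\end{assumption}

\begin{proposition}\label{pp-order}
Under Assumption \ref{as1}, every optimal menu has $\kappa_0\geq\kappa_1$. If $\kappa_0>\kappa_1$, then $\sup R_0<\ox$ or $\inf R_1>\ux$.
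\end{proposition}
\begin{proof}
See Appendix \ref{app-om}.
\end{proof}

The first claim is Liu's Proposition 2, without single-peakedness. The second applies to every feasible enlargement of the ranges as well, since enlarging them leaves profit unchanged. Together with Theorem \ref{main}, this yields Liu's three alternatives: a single full-range contract is optimal, or type 0's range must omit the highest outputs, or type 1's range must omit the lowest ones.

\section{Optimality of Single Full-range Contracts}\label{sec-single}
We next ask when the optimal powers agree. Let $\Theta(\alpha):=\max\{\int x\,d\nu:e(\nu)=\alpha\}$, where the maximum exists by weak compactness. A principal who observes $t$ and induces effort $\alpha$ can earn $\Pi_t(\alpha):=\Theta(\alpha)-K_t'(\alpha)\alpha$.

\begin{assumption}\label{as2}
Each $\Pi_t$ is strictly single-peaked on $[0,\oc]$.
\end{assumption}

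Denote the peak by $\alpha_t^{MH}$, and let $\kappa_t^{MH}:=K_t'(\alpha_t^{MH})$ be the power under pure moral hazard. The next result is Liu's Theorem 3, together with the sufficiency of its condition for general effort functions.

\begin{proposition}\label{pp-single}
Let Assumptions \ref{as1} and \ref{as2} hold, and fix an optimal menu. If $\kappa_0^{MH}\leq\kappa_1^{MH}$, then $\kappa_0=\kappa_1$. The converse holds when $c$ is convex.
\end{proposition}
\begin{proof}
See Appendix \ref{app-single}.
\end{proof}

\section{Generalizations}\label{sec-general}
The cutoff contract depends on the menu only through $\kappa$, so the number of types plays no role. Let $T$ be any probability space, with $K_t(\alpha)$ measurable in $t$. The principal chooses nonnegative contracts $s_t$ of any shape and recommendations $\mu_t$, both measurable in $t$. She maximizes expected profit subject to each type preferring $(s_t,\mu_t)$ to every pair $(s_j,\nu)$. As before, put $\alpha_t:=e(\mu_t)$ and $\kappa_t:=K_t'(\alpha_t)$. We say that $s_t$ has \textit{full range} if $s_t=\kappa_tc+m_t$ on $X$ for some constant $m_t$.

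\begin{proposition}\label{pp-general}
If almost every contract in an optimal menu has full range, then there is a constant $\kappa$ such that $s_t=\kappa c$ for almost every $t$.
\end{proposition}
\begin{proof}
See Appendix \ref{app-general}.
\end{proof}

Liu's Proposition 9 obtains a single contract when $c$ is affine and every type's first-best effort is interior. Neither condition is needed here.\footnote{That proposition does not normalize $c(\ux)$ or $K_t(0)$. The first normalization is a translation of effort, and our proof does not use the second.}

\section{Conclusion}\label{sec-con}
A single cutoff contract caps the average price of effort in an optimal menu at the menu's highest power. Full ranges turn the same number into a floor for every type, and the two bounds are compatible only when the powers agree. The construction uses limited liability and the fact that all types measure effort by the same function $c$. It uses no relation among their costs $K_t$.

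\appendix
\section*{Appendix}

\section{Supplementary Results for Section \ref{sec-imp}}\label{app-imp}
Assumption \ref{as1} is in force throughout this appendix section. By continuity, it gives $K_0'\geq K_1'$ on $[0,\oc]$. The first lemma records the observation behind Liu's Proposition 3.

\begin{lemma}\label{lm-mix}
In a feasible menu, the inequality in \eqref{full} holds for $(t,j)=(1,0)$ and all $\alpha\leq\sup c(R_0)$, and for $(t,j)=(0,1)$ and all $\alpha\geq\inf c(R_1)$.
\end{lemma}
\begin{proof}
Type 1 can take contract $s_0$ and mix $\mu_0$ with a point of $R_0$. By \eqref{IC} and continuity, this proves the first claim for $\alpha_0\leq\alpha\leq\sup c(R_0)$. It extends to smaller $\alpha$ because $\kappa_0\alpha-K_1(\alpha)$ increases on $[0,\alpha_0]$. Likewise, type 0 can mix $\mu_1$ with a point of $R_1$, which covers $\inf c(R_1)\leq\alpha\leq\alpha_1$, and $\kappa_1\alpha-K_0(\alpha)$ decreases on $[\alpha_1,\oc]$.
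\end{proof}

Fix distributions $\mu_0,\mu_1$ with efforts $\alpha_t$ and powers $\kappa_t=K_t'(\alpha_t)$. With all maxima taken over efforts in $[0,\oc]$, define $V_t(k):=\max_\alpha[k\alpha-K_t(\alpha)]$ and
\[
F(u):=\max_{\alpha\leq u}\big[\kappa_0\alpha-K_1(\alpha)\big]-V_1(\kappa_1),\qquad
G(v):=V_0(\kappa_0)-\max_{\alpha\geq v}\big[\kappa_1\alpha-K_0(\alpha)\big].
\]
When $\alpha_0\leq\alpha_1$ and $\kappa_0>\kappa_1$, Liu's threshold $\check\alpha_0(v)$ is the largest $u$ with $F(u)\leq G(v)$; its three branches come from evaluating the two maxima. Since $F$ is nondecreasing, the following is Liu's Theorem 1.

\begin{proposition}\label{pp-imp}
Put $u:=c(\max\supp(\mu_0))$ and $v:=c(\min\supp(\mu_1))$. Some feasible menu recommends $(\mu_0,\mu_1)$ if and only if $F(u)\leq G(v)$. This condition implies $\alpha_0\leq\alpha_1$, and it holds whenever $\kappa_0\leq\kappa_1$.
\end{proposition}
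\begin{proof}
Type $t$'s payoff in a feasible menu is $V_t(\kappa_t)+m_t$, so Lemma \ref{lm-mix} gives
\begin{equation}
F(u)\leq m_1-m_0\leq G(v).
\label{gap}
\end{equation}
Conversely, suppose $F(u)\leq G(v)$ and let the ranges be the supports. Choose constants satisfying \eqref{gap} and, as Liu does, raise them by a common amount. We raise them until both exceed $K_0'(\oc)\oc$. Contract $s_0$ pays at most $\kappa_0\min\{\alpha,u\}+m_0$ for effort $\alpha$, so the left inequality in \eqref{gap} deters type 1. Contract $s_1$ pays at most $\kappa_1\alpha+m_1$, so the right inequality deters type 0 from efforts $\alpha\geq v$. For $\alpha<v$ it pays at most $(\kappa_1+m_1/v)\alpha$. This slope exceeds $K_0'(\oc)$, so type 0 then obtains at most $\kappa_1v+m_1-K_0(v)$ and is again deterred.

Adding the two constraints \eqref{IC} with $j\neq t$ and $\nu=\mu_j$ gives $(K_0-K_1)(\alpha_0)\leq(K_0-K_1)(\alpha_1)$, hence $\alpha_0\leq\alpha_1$. Finally, $V_t'(k)$ is the effort that type $t$ chooses at slope $k$, so $V_1'\geq V_0'$. If $\kappa_0\leq\kappa_1$, then
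\[
F(u)\leq V_1(\kappa_0)-V_1(\kappa_1)\leq V_0(\kappa_0)-V_0(\kappa_1)\leq G(v).\qedhere
\]
\end{proof}

\section{Proofs in Section \ref{sec-om}}\label{app-om}
\textbf{Proof of Proposition \ref{pp-order}:} Suppose $\kappa_0<\kappa_1$. Then $K_1'(\alpha_0)\leq\kappa_0<K_1'(\alpha_1)$, so $\alpha_0<\alpha_1$. By taking $s_1$ and mixing $\mu_1$ with $\delta_{\ux}$, type 0 can exert any effort $\alpha\leq\alpha_1$ and be paid at least $\kappa_1\alpha$. Therefore
\[
w_0-K_0(\alpha_0)\geq\max_{\alpha\leq\alpha_1}\big[\kappa_1\alpha-K_0(\alpha)\big]>\kappa_1\alpha_0-K_0(\alpha_0),
\]
where strictness holds because the maximand has positive derivative at $\alpha_0$. Thus $w_0>\kappa_1\alpha_0$, while $w_1\geq\kappa_1\alpha_1$ by \eqref{LL}. This contradicts \eqref{bound}.

If $\sup R_0=\ox$ and $\inf R_1=\ux$, Lemma \ref{lm-mix} gives \eqref{full}, and Theorem \ref{main} gives $\kappa_0=\kappa_1$.\hfill$\square$

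\section{Proofs in Section \ref{sec-single}}\label{app-single}
\textbf{Proof of Proposition \ref{pp-single}:} For $\lambda\in[0,1]$, put
\[
\kappa_t^\lambda:=(1-\lambda)\kappa_t+\lambda\kappa_t^{MH},\qquad
\alpha_t^\lambda:=(K_t')^{-1}(\kappa_t^\lambda),\qquad
P(\lambda):=\sum_tp_t\Pi_t(\alpha_t^\lambda).
\]
The optimal profit is at most $P(0)$. If $(\kappa_0,\kappa_1)\neq(\kappa_0^{MH},\kappa_1^{MH})$, then Assumption \ref{as2} gives $P(\lambda)>P(0)$ for all $\lambda>0$.

\medskip
\noindent\textit{Sufficiency:} Suppose $\kappa_0^{MH}\leq\kappa_1^{MH}$ but $\kappa_0\neq\kappa_1$. Proposition \ref{pp-order} gives $\kappa_0>\kappa_1$, so $\kappa_0^\lambda=\kappa_1^\lambda$ for some $\lambda\in(0,1]$. Offer the full-range contract $\kappa_0^\lambda c$ and recommend distributions attaining $\Theta(\alpha_t^\lambda)$. This earns $P(\lambda)>P(0)$, a contradiction.

\medskip
\noindent\textit{Necessity:} Let $c$ be convex, so that $\Theta=c^{-1}$ by Jensen's inequality. Suppose $\kappa_0=\kappa_1$ but $\kappa_0^{MH}>\kappa_1^{MH}$. By Assumption \ref{as1}, either $\alpha_0<\alpha_1$ or $\alpha_0=\alpha_1=0$.

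In the first case, assign type $t$ the effort $\alpha_t^\lambda$, no constant payment, the range $\{c^{-1}(\alpha_t^\lambda)\}$ and the point mass there. This menu earns $P(\lambda)$. Type 0 does not deviate, since $\kappa_0^\lambda\geq\kappa_1^\lambda$. By deviating, type 1 obtains at most
\[
\max_{\alpha\leq\alpha_0^\lambda}\big[\kappa_0^\lambda\alpha-K_1(\alpha)\big]=\kappa_0^\lambda\alpha_0^\lambda-K_1(\alpha_0^\lambda).
\]
At $\lambda=0$, strict convexity makes this strictly smaller than his truthful payoff $\kappa_1^\lambda\alpha_1^\lambda-K_1(\alpha_1^\lambda)$. By continuity the menu is feasible for small $\lambda>0$, a contradiction.

In the second case, the optimal profit is at most $\ux=\Pi_0(0)$. Also $\kappa_0^{MH}>\kappa_1^{MH}\geq K_1'(0)=K_0'(0)$, so $\alpha_0^{MH}>0$. Apply Lemma \ref{lm} with $\kappa=\kappa_0^{MH}$ and both distributions equal to the point mass at $c^{-1}(\alpha_0^{MH})$. It yields a profit of at least $\Pi_0(\alpha_0^{MH})>\Pi_0(0)$, again a contradiction.\hfill$\square$

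\section{Proofs in Section \ref{sec-general}}\label{app-general}
\textbf{Proof of Proposition \ref{pp-general}:} Let $T'$ be a set of probability one on which the contracts have full range. On $T'$ we have $m_t=s_t(\ux)\geq0$, and \eqref{full} holds. Fixing $t$ and setting $\alpha=\oc$ in \eqref{full} shows that the powers and constants are bounded on $T'$. Let $\kappa$ be the essential supremum of the powers, and delete from $T'$ the null set where $\kappa_t>\kappa$. Letting $\kappa_j\to\kappa$ in \eqref{full} gives \eqref{steep} on $T'$, and in particular $w_t\geq\kappa\alpha_t$.

Offer everyone the cutoff contract $s$ from the proof of Lemma \ref{lm}. Recommend $\nu_t$ on $T'$ and the point mass at $c^{-1}(\beta_t)$ elsewhere. These are best responses. They are measurable in $t$, since they are built explicitly from $\mu_t$ and $\beta_t$, and $\{t:\beta_t\geq b\}=\{t:K_t'(b)\leq\kappa\}$ for $0<b\leq c(z)$.

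The profit from each $t\in T'$ rises by at least $w_t-\kappa\alpha_t\geq0$. By optimality, after deleting another null set we have $w_t=\kappa\alpha_t$ on $T'$. From this point the necessity argument of Theorem \ref{main} uses only that equality, $\kappa_t\leq\kappa$, \eqref{full} and \eqref{steep}. It shows that all powers on $T'$ coincide. Their common value is $\kappa$, and then $m_t=w_t-\kappa\alpha_t=0$.\hfill$\square$

\end{document}
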